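\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Coexistence of Dirac-Weyl fermions of arbitrary spins in minimal lattices and in the depleted honeycomb lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Dirac-Weyl fermions can coexist at different fillings of a two-dimensional lattice, and how many bands they require. We ask that each species be described by the exact isotropic spin-$j$ Hamiltonian, and that no other state lie at its energy apart from the flat band that accompanies an integer spin. Every finite sequence of spins turns out to be possible, and we obtain the minimal number of bands in closed form. For spin $1/2$ and spin $1$ this number is four, one less than in the edge-centered honeycomb lattice. We then prove that no tuning of hopping amplitudes is needed. Every finite sequence of spins occurs in the honeycomb lattice with uniform nearest-neighbor hopping, once a suitable periodic set of sites is removed. In this lattice a charge density wave can gap any chosen species while leaving the others exactly intact.
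\end{abstract}

\maketitle

\section{Introduction}

The geometry of a lattice can give its quasiparticles a spin unrelated to that of the underlying particles. Graphene hosts spin-$1/2$ Dirac-Weyl fermions, and the dice and Lieb lattices host spin-$1$ fermions accompanied by a flat band. Lan, Goldman and \"Ohberg \cite{ech} showed that both kinds occur, at different fillings, in the edge-centered honeycomb (ECH) lattice. They described this five-band model as the simplest with that property. The same pair of spins was later found in the triangular kagome lattice, where it is captured by a four-band $k\cdot p$ model \cite{tkl}.

Higher spins are harder to obtain. A single arbitrary spin can be produced with spin-dependent hopping \cite{lan}, or by stacking triangular layers with tuned interlayer amplitudes \cite{dora,watanabe}. For planar lattices with uniform hopping, individual examples are known. A numerical survey of 1255 tilings found crossings whose degeneracy and dispersion suggest spins up to $3$ \cite{tilings}. Chiral borophene has a fivefold crossing together with spin-$1/2$ cones, but the slopes at that crossing are in the ratio $\sqrt3$, whereas spin $2$ requires the ratio $2$ \cite{borophene}. Spin-$1$ cones have also been reported in graphene antidot lattices \cite{rare}.

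Three questions arise. Which spins can coexist in one lattice? How many bands do they need? Can geometry alone produce them, as it does in the ECH lattice? In this paper we answer all three. We first exhibit a four-band lattice with spin-$1/2$ and spin-$1$ fermions. We then find the exact minimal number of bands for an arbitrary sequence of spins, Eq.~\eqref{nmin}. Finally, we realize every such sequence in a honeycomb lattice with periodic vacancies, a single hopping amplitude and no on-site potential. To our knowledge, a planar lattice with uniform hopping was not previously available even for one spin of arbitrary size. All derivations are analytic.

\section{The model and energy spectrum}
\label{model}

We consider periodic tight-binding models in two dimensions, with finite-range hopping and an $N\times N$ Bloch Hamiltonian $H({\bf k})$. A momentum ${\bf K}$ is a \emph{spin-$j$ node} at energy $E$ if $E$ is an eigenvalue of $H({\bf K})$ of multiplicity $2j+1$, and if the projection of ${\bf p}\cdot\nabla H({\bf K})$ on this eigenspace reads
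\begin{equation}
h({\bf p})=v\,(p_xS_x+p_yS_y),\qquad v>0, \label{weyl}
\end{equation}
in some fixed orthonormal basis. Here $S_{x,y}$ are the spin-$j$ matrices and $j\in\{1/2,1,3/2,\dots\}$.

We say that the lattice has a \emph{spin-$j$ regime} at $E$ if
\begin{itemize}
\item[(i)] it has a finite, nonzero number of spin-$j$ nodes at $E$, and
\item[(ii)] at every other momentum, the multiplicity of $E$ is $0$ for half-integer $j$ and $1$ for integer $j$.
\end{itemize}
Condition (ii) says that the nodes are not hidden by another Fermi surface, and that for integer $j$ the middle band is exactly flat. The ECH lattice has three regimes in this sense, with spins $(1/2,1,1/2)$.

We label the spin states by $m=0,\dots,2j$ and write
\begin{equation}
D_j(g)=gS_++\bar gS_-,\qquad [D_j(g)]_{m-1,m}=c_mg,\qquad c_m=\sqrt{m(2j+1-m)} .
\end{equation}
This tridiagonal matrix has the eigenvalues $2|g|\times\{-j,\dots,j\}$. We call a zero ${\bf K}$ of $g({\bf k})$ \emph{conformal} if $\delta g={\bf p}\cdot\nabla g({\bf K})$ has modulus $c|{\bf p}|$ with $c>0$. In that case $D_j(\delta g)$ has the form \eqref{weyl}, because every rotation or reflection of the pair $(S_x,S_y)$ is implemented by a spin rotation. The standard example is
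\begin{equation}
f({\bf k})=\sum_{\mu=1}^3e^{i{\bf k}\cdot{\bf a}_\mu},
\end{equation}
where the ${\bf a}_\mu$ are unit vectors at $120^\circ$. Its only zeros are the corners $\pm{\bf K}$ of the Brillouin zone, where $|\delta f|=\frac32|{\bf p}|$.

Let us begin with spins $1/2$ and $1$. Replacing each site of one honeycomb sublattice by a triangle gives the martini lattice, which is known to have a flat band and, at a tuned hopping ratio, a Dirac cone \cite{martini}. We take hopping $1$ inside the triangles, hopping $s=\sqrt{3/2}$ on the other bonds, and on-site energy $1/2$ on the fourth site. With $u=(1,1,1)^T$ and $\phi_\mu=e^{i{\bf k}\cdot{\bf a}_\mu}$,
\begin{equation}
H({\bf k})=\begin{pmatrix}1/2&s\phi^\dagger\\ s\phi&uu^T-1\end{pmatrix}.
\end{equation}
Using $(E+1-uu^T)^{-1}=[1+uu^T/(E-2)]/(E+1)$, one finds
\begin{equation}
\det(E-H)=(E+1)\left[(E-2)^2\left(E+\tfrac52\right)-\tfrac32|f({\bf k})|^2\right].
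\end{equation}
There is a flat band at $E=-1$. At this energy the bracket vanishes only for $|f|=3$, that is, at ${\bf k}=0$. At $E=2$ it vanishes only at $\pm{\bf K}$.

At ${\bf k}=0$, the eigenspace of $E=-1$ is spanned by $w=\sqrt{2/27}\,(3,-su)$ and the vectors $(0,\xi)$ with $\xi\perp u$. The projected Hamiltonian is $i(\zeta w^\dagger-w\zeta^\dagger)$, where $\zeta=(0,{\bf p}\cdot{\bf a}_1,{\bf p}\cdot{\bf a}_2,{\bf p}\cdot{\bf a}_3)$ has length $\sqrt{3/2}\,|{\bf p}|$. This is Eq.~\eqref{weyl} for $j=1$, in the Cartesian representation $(S_a)_{bc}=-i\epsilon_{abc}$, with $v=\sqrt{3/2}$. At $\pm{\bf K}$, the eigenspace of $E=2$ is spanned by $(0,u/\sqrt3)$ and $(\sqrt{2/3},\phi/3)$, and the projected Hamiltonian is $D_{1/2}(\delta f)/\sqrt3$. A planar four-band lattice therefore has both a spin-$1$ and a spin-$1/2$ regime.

\section{The minimal number of bands}
\label{minimal}

Fix spins $j_1,\dots,j_r$, with repetitions allowed, and energies $E_1<\dots<E_r$. Let $n_\alpha=\lceil j_\alpha\rceil$ and $n_0=n_{r+1}=0$, and let $N_{\rm int}$ be the number of integer spins in the sequence.

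\medskip\noindent{\bf Result 1.} \emph{A lattice with a spin-$j_\alpha$ regime at $E_\alpha$ for every $\alpha$ has at least}
\begin{equation}
N_{\min}=N_{\rm int}+\sum_{\alpha=0}^{r}\max(n_\alpha,n_{\alpha+1})
=\sum_{\alpha=1}^r\bigl(\lfloor j_\alpha\rfloor+1\bigr)+\sum_{\alpha=1}^r\max(n_\alpha-n_{\alpha-1},0) \label{nmin}
\end{equation}
\emph{bands. This number is attained by a model with real, finite-range hopping and two nodes per regime.}
\medskip

The last sum is at least $\max_\alpha n_\alpha$, with equality when the spins are in increasing order. If the order is left free, the minimum is thus $\sum_\alpha(\lfloor j_\alpha\rfloor+1)+\lceil\max_\alpha j_\alpha\rceil$. The sequences $(1/2,1)$, $(1/2,1,3/2)$ and $(1/2,1,3/2,2)$ need exactly $4$, $7$ and $10$ bands. In particular, the martini model above is optimal.

Equation \eqref{nmin} also shows in what sense the ECH lattice is the simplest. In a bipartite lattice, each regime at $E\neq0$ has a mirror image at $-E$. Coexistence of spins $1/2$ and $1$ then forces $r\ge3$, and hence $N\geq5$.

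\subsection{The lower bound}

Remove all the nodes from the Brillouin zone. What remains is connected, and on it the multiplicity of each $E_\alpha$ is constant. By continuity of the eigenvalues, the number $d_\alpha$ of eigenvalues in the open interval $(E_\alpha,E_{\alpha+1})$ is also constant, where $E_0=-\infty$ and $E_{r+1}=+\infty$. Near a node of regime $\alpha$, Eq.~\eqref{weyl} places $n_\alpha$ eigenvalues just above $E_\alpha$ and $n_\alpha$ just below it. Hence $d_\alpha\ge\max(n_\alpha,n_{\alpha+1})$. Adding the $N_{\rm int}$ flat bands gives $N\ge N_{\min}$.

\subsection{An optimal model}

We work on the square Bravais lattice. Each species receives a private space $A_\alpha$ of $\lfloor j_\alpha\rfloor+1$ orbitals. All species share a space $B$, which has one orbital for each pair $(\nu,I)$, where $\nu\ge1$ is an integer and $I$ is a maximal interval of consecutive indices $\alpha$ with $n_\alpha\ge\nu$. Counting intervals by their left endpoints shows that $\dim B$ is the last sum in Eq.~\eqref{nmin}. The total number of orbitals is therefore $N_{\min}$.

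The orbitals with $\alpha\in I$ span a subspace $B_\alpha$ of dimension $n_\alpha$, and we denote the coordinate projection by $\Pi_\alpha:B\to B_\alpha$. Let $\Delta_\alpha$ be the diagonal matrix on $B$ whose entry at $(\nu,I)$ is $E_\gamma$, with $\gamma$ the element of $I$ closest to $\alpha$. Then $\ker(\Delta_\alpha-E_\alpha)=B_\alpha$.

The nodes will be at $\pm{\bf K}_\alpha=(\pm\kappa_\alpha,0)$, with $\kappa_\alpha=(2\alpha-1)\pi/2r$. Define the trigonometric polynomials
\begin{align}
g_\alpha({\bf k})&=\frac{\cos k_x-\cos\kappa_\alpha+2(1-\cos k_y)}{\sin\kappa_\alpha}+i\sin k_y,\\
\chi_\alpha({\bf k})&=(1-\cos k_x\cos\kappa_\alpha)\left[\frac{\cos rk_x}{r(\cos k_x-\cos\kappa_\alpha)}\right]^2 .
\end{align}
The only zeros of $g_\alpha$ are $\pm{\bf K}_\alpha$, and they are conformal since $\delta g_\alpha=\mp p_x+ip_y$. The $\chi_\alpha$ are Fej\'er's interpolation polynomials \cite{fejer}, which satisfy
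\begin{equation}
\chi_\alpha\ge0,\qquad \sum_\alpha\chi_\alpha=1,\qquad \chi_\beta(\pm{\bf K}_\alpha+{\bf p})=\delta_{\alpha\beta}+O(p^2). \label{fej}
\end{equation}

Identify $A_\alpha$ and $B_\alpha$ with the even and odd states $m$ of spin $j_\alpha$. Let $R_\alpha({\bf k}):B_\alpha\to A_\alpha$ be the corresponding block of $D_{j_\alpha}(g_\alpha({\bf k}))$. Away from $\pm{\bf K}_\alpha$ the matrix $D_{j_\alpha}$ has rank $2n_\alpha$, so $R_\alpha$ is injective. For a small parameter $\eta>0$, define the real positive matrices
\begin{equation}
M_\alpha=1+\eta^2\sum_{\beta\ne\alpha}\frac{\Pi_\alpha\Pi_\beta^\dagger R_\beta^\dagger({\bf K}_\alpha)R_\beta({\bf K}_\alpha)\Pi_\beta\Pi_\alpha^\dagger}{(E_\alpha-E_\beta)^2}
\end{equation}
on $B_\alpha$, and set
\begin{equation}
C_\alpha=\eta R_\alpha\bigl[1+\chi_\alpha(M_\alpha^{1/2}-1)\bigr]\Pi_\alpha,\qquad
Y_\alpha=\sum_{\beta\neq\alpha}\frac{C_\beta^\dagger C_\beta}{E_\alpha-E_\beta}. \label{calpha}
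\end{equation}
The bracket in $C_\alpha$ is positive definite for all ${\bf k}$. The Hamiltonian is
\begin{equation}
H({\bf k})=\begin{pmatrix}E_1&&&C_1\\&\ddots&&\vdots\\&&E_r&C_r\\C_1^\dagger&\cdots&C_r^\dagger&H_B\end{pmatrix},\qquad
H_B=\sum_\alpha\chi_\alpha(\Delta_\alpha-Y_\alpha).
\end{equation}
It is a trigonometric polynomial with $H(-{\bf k})=\overline{H({\bf k})}$, so the hopping is real and of finite range.

\subsection{The spin-$j_\alpha$ regimes}

At energy $E_\alpha$ we eliminate the amplitudes $a_\beta=C_\beta b/(E_\alpha-E_\beta)$ on $A_\beta$, $\beta\ne\alpha$, as described in Appendix~\ref{elim}. The remaining equations for $a\in A_\alpha$ and $b\in B$ are
\begin{equation}
C_\alpha b=0,\qquad C_\alpha^\dagger a+W_\alpha b=0,\qquad W_\alpha=H_B-E_\alpha+Y_\alpha. \label{red}
\end{equation}

Suppose that ${\bf k}\ne\pm{\bf K}_\alpha$. The first equation gives $\Pi_\alpha b=0$. Uniformly in ${\bf k}$, we have $W_\alpha=\sum_\beta\chi_\beta\Delta_\beta-E_\alpha+O(\eta^2)$. By Eq.~\eqref{fej}, the entry of $\sum_\beta\chi_\beta\Delta_\beta$ at $(\nu,I)$ lies in $[E_{\min I},E_{\max I}]$, so it is bounded away from $E_\alpha$ when $\alpha\notin I$. For small $\eta$, the block of $W_\alpha$ on $B_\alpha^\perp$ is therefore invertible for all ${\bf k}$. Projecting the second equation on $B_\alpha^\perp$ gives $b=0$. We are left with $R_\alpha^\dagger a=0$, which has $\lfloor j_\alpha\rfloor+1-\lceil j_\alpha\rceil$ independent solutions. This is condition (ii).

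Near $\pm{\bf K}_\alpha$, Eq.~\eqref{fej} gives
\begin{equation}
W_\alpha=\Delta_\alpha-E_\alpha+O(p^2),\qquad C_\alpha=\eta\,\delta R_\alpha M_\alpha^{1/2}\Pi_\alpha+O(p^2).
\end{equation}
At these two points the solutions of Eq.~\eqref{red} form the space $A_\alpha\oplus B_\alpha$, of dimension $2j_\alpha+1$. There the bracket in $C_\beta$ equals $1$ for $\beta\neq\alpha$, so the squared norm of the full eigenvector is $|a|^2+b^\dagger M_\alpha b$. In Eq.~\eqref{proj}, the normalization then cancels the factor $M_\alpha^{1/2}$ and leaves $h=\eta D_{j_\alpha}(\delta g_\alpha)$. This is condition (i), and Result 1 follows.

\section{The depleted honeycomb lattice}
\label{depleted}

The optimal models use tuned amplitudes, and their range grows with $r$. The ECH lattice, in contrast, is planar, has at most three neighbors per site, and has a single hopping amplitude. If we allow a large unit cell, all these features can be kept.

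\medskip\noindent{\bf Result 2.} \emph{For any spins $j_1,\dots,j_r$, one can remove a periodic set of sites from the honeycomb lattice so that the remaining lattice is connected and its nearest-neighbor Hamiltonian $\sum_{\langle uv\rangle}(c_u^\dagger c_v+c_v^\dagger c_u)$ has a spin-$j_\alpha$ regime at $E_\alpha$ for every $\alpha$, with $E_1<\dots<E_r$. Each of these regimes has two nodes, at the corners of the superlattice Brillouin zone.}
\medskip

We start from the stacked lattice of Ref.~\cite{dora}, but with equal hoppings. The coefficients $c_m$ will come from the \emph{normalization} of the Bloch waves, which we control through the lengths of dangling chains. Congruence conditions on the same lengths decide which part of the lattice is active at each energy. In Secs.~\ref{net}--\ref{vel} we build a planar graph $G$ with the required regimes, and in Sec.~\ref{map} we transfer it to the honeycomb lattice. The use of unweighted graphs as circuit elements at a fixed energy is familiar from quantum walks \cite{childs}, and the blocking of a site by a resonant decoration from Ref.~\cite{schenker}.

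\subsection{An auxiliary network}
\label{net}

A \emph{network} is a graph whose vertices are declared active or frozen. Let $y_v$ be the sum of the amplitudes on the neighbors of $v$. The network equations are
\begin{equation}
y_v=0\quad(v\ \text{active}),\qquad \psi_v=0\quad(v\ \text{frozen}). \label{neteq}
\end{equation}

Take triangular layers $m=0,\dots,2\max_\alpha j_\alpha$, stacked so that each point of layer $m$ has three neighbors in layer $m+1$, displaced by the ${\bf a}_\mu$. At each point place a \emph{spine}, which is a path with vertices $0,1,\dots,4(r+6)$. The vertices $4,8,\dots,4(r+6)$ are its ports. Three consecutive ports are bonded to ports of the three neighboring spines in layer $m+1$, one bond each. Three further consecutive ports receive the bonds from layer $m-1$. Ports that point to a missing layer are left unused. Each of the remaining $r$ ports carries a \emph{control}, one for each species $\alpha$:
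\begin{itemize}
\item if $m\le2j_\alpha$, the control $\alpha$ is a two-vertex path, port--$a$--$b$;
\item if $m>2j_\alpha$, it is a single vertex, port--$a$.
\end{itemize}
This graph is connected, and each vertex has at most three neighbors.

In \emph{state $\alpha$}, the controls $\beta\ne\alpha$ are frozen and every other vertex is active. Consider Bloch waves, and let $x_m$ be the amplitude at vertex $0$ of a spine in layer $m$, without its plane-wave factor. The vertices $0$ with $m\le 2j_\alpha$ will be the terminals of Appendix~\ref{elim}. We prescribe their amplitudes and impose Eq.~\eqref{neteq} everywhere else. The solution is unique:
\begin{enumerate}
\item The equations at the odd spine vertices make the even vertices carry $\pm x_m$, with $+x_m$ at every port.
\item For $m\le2j_\alpha$, the control $\alpha$ has $\psi_a=0$ and $\psi_b=-x_m$. For $m>2j_\alpha$, it forces $x_m=0$.
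\item The equations at the even vertices $2,4,\dots$ make each odd vertex carry, up to a sign, the sum of the amplitudes attached to all later ports.
\item For $m>2j_\alpha$, the equation at vertex $0$ fixes the control amplitude, $\psi_a=-fx_{m+1}-\bar fx_{m-1}$.
\end{enumerate}
The residual $y_v$ at the terminal of layer $m$ is
\begin{equation}
[F_\alpha({\bf k})x]_m=f({\bf k})x_{m+1}+\bar f({\bf k})x_{m-1},\qquad 0\le m\le2j_\alpha, \label{falpha}
\end{equation}
with $x_{-1}=x_{2j_\alpha+1}=0$. At $\pm{\bf K}$ the matrix $F_\alpha$ vanishes. Elsewhere it is unitarily equivalent to $|f|$ times the adjacency matrix of a path with $2j_\alpha+1$ vertices. Its nullity is then $1$ for integer $j_\alpha$ and $0$ otherwise.

At $\pm{\bf K}$, the three amplitudes that enter a spine from a given adjacent layer are a common number times the three cube roots of unity. Their sum vanishes, and the sum of any two has the same modulus as a single one. It follows that every amplitude is \emph{pure}: it is either zero or a fixed phase times one of the $x_m$. Moreover, $\psi_a=0$ on all controls.

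\subsection{Removing the crossings}
\label{cross}

Draw the network periodically in the plane with simple crossings, keeping the controls so short that they cross nothing. Orient each bond, and say that it carries the pair $(x,y)$ if $x$ and $y$ are the amplitudes at its start and at its end.

Consider a ladder of active vertices with rails $p_1p_2p_3$ and $p_1'p_2'p_3'$ and rungs $p_sp_s'$, $s=1,2,3$. It is a discrete form of the branch-line crossover of microwave circuits \cite{wight}. Let bonds carrying $(x,y)$ and $(x',y')$ enter at $p_1$ and $p_1'$, and let two bonds leave from $p_3$ and $p_3'$. The six equations give, in turn,
\begin{equation}
\psi_{p_2}=-x-y',\qquad \psi_{p_2'}=-x'-y,\qquad \psi_{p_3}=x',\qquad\psi_{p_3'}=x,
\end{equation}
and show that the outgoing bonds carry $(x',y')$ and $(x,y)$. The ladder thus exchanges the two strands. Similarly, two active vertices inserted in a strand turn $(x,y)$ into $(-x,-y)$.

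We replace each crossing by three ladders in series, and insert two vertices in the first strand on each side of the middle ladder. The two strands still cross, and each keeps its pair. All the pieces of an original bond $uv$ therefore carry $(\psi_u,\psi_v)$. The new amplitudes are uniquely determined and Eq.~\eqref{falpha} is unchanged. The network is now planar, and each vertex still has at most three neighbors.

At $\pm{\bf K}$ all the new amplitudes are pure, except on the central rungs. Up to signs, these carry $x+y'$ and $x'+y$ in the two outer ladders, and $x-y'$ and $x'-y$ in the middle one. Give weight $\omega_v=2$ to the central rung of each middle ladder, and $\omega_v=1$ to every other vertex. Since $|x+y'|^2+|x-y'|^2=2|x|^2+2|y'|^2$, the cross terms cancel. In state $\alpha$ we obtain
\begin{equation}
\sum_{v\notin\text{controls}}\omega_v|\psi_v|^2=\sum_{m=0}^{2j_\alpha}K_{\alpha m}|x_m|^2 \label{diag}
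\end{equation}
with integers $K_{\alpha m}$. Sums over vertices always run over one unit cell.

\subsection{Selecting the state by the energy}
\label{tails}

Choose odd primes $q_1<\dots<q_r$, and put
\begin{equation}
Q=q_1\cdots q_r,\qquad\theta_\alpha=\pi/q_\alpha,\qquad\lambda_\alpha=2\cos\theta_\alpha.
\end{equation}
We now replace each network vertex $v$ by a tree that depends on an integer $\ell_v\ge2$. The result is the graph $G$, with unit hopping. We study its Schr\"odinger equation at energy $\lambda_\alpha$, writing $\theta$ and $q$ for $\theta_\alpha$ and $q_\alpha$.

\emph{Vertices with at most two bonds.} Attach a tail, so that $v$ is the last site of a path $1,\dots,\ell_v-1$. The equations on the tail give $\psi(s)=c\sin s\theta$, and the residual of the equation at $v$ is $y_v-c\sin\ell_v\theta$. We use two cases.
\begin{itemize}
\item If $\ell_v\equiv0\pmod q$, then $c=\pm\psi_v/\sin\theta$ and the residual is $y_v$. The vertex is active, and the squared norm on the path is $\ell_v|\psi_v|^2/(2\sin^2\theta)$.
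\item If $\ell_v\equiv1\pmod q$, then $\psi_v=0$, and the equation at $v$ only fixes $c=\pm y_v/\sin\theta$. The vertex is frozen, and the squared norm on the path is $(\ell_v-1)|y_v|^2/(2\sin^2\theta)$.
\end{itemize}

\emph{Vertices with three bonds.} These are active in every state. Stretch $v$ into a path of $4Q+1$ sites centered at $v$. Attach two of the bonds to one end and the third bond to the other end. Then give the center a tail as above.

Number the sites of either arm $s=0,\dots,2Q$ from its end to the center, and let $y$ be the total amplitude attached to that end. The equations on the arm give
\begin{equation}
\psi(s)=\frac{\psi(0)\sin(s+1)\theta-y\sin s\theta}{\sin\theta}.
\end{equation}
Since $2Q\theta\in2\pi\mathbb Z$, we have $\psi(0)=\psi(2Q)=\psi_v$ and $\psi(2Q-1)=y$. The arms therefore leave the equations of $v$ and of its neighbors unchanged. The squared norm on one arm, without the center, is
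\begin{equation}
\frac{2Q}{2\sin^2\theta}\Bigl(|\psi_v|^2+|y|^2-2\cos\theta\,{\rm Re}\,\bar\psi_vy\Bigr).
\end{equation}
The equation $y_v=0$ makes $y$ opposite on the two arms, so the cross terms cancel. Together the arms contribute $4Q(|\psi_v|^2+|\psi_{v'}|^2)/(2\sin^2\theta)$, where $v'$ is the neighbor along the third bond.

By the Chinese remainder theorem, there are integers $e_\alpha\ge2$ with $e_\alpha\equiv0\pmod{q_\alpha}$ and $e_\alpha\equiv1\pmod{q_\beta}$ for all $\beta\ne\alpha$. On the control $\alpha$ of layer $m$ we take
\begin{equation}
\ell_a=e_\alpha,\qquad \ell_b=e_\alpha+Qt_{\alpha m},
\end{equation}
with integers $t_{\alpha m}\ge0$ to be chosen. For all other vertices we take $\ell_v\equiv0\pmod Q$. At energy $\lambda_\alpha$, the graph $G$ then obeys the network equations of state $\alpha$, and all additional amplitudes are uniquely determined. Its reduced matrix is exactly $F_\alpha({\bf k})$. By Appendix~\ref{elim}, the multiplicity of $\lambda_\alpha$ is $2j_\alpha+1$ at $\pm{\bf K}$ and satisfies condition (ii) elsewhere.

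\subsection{Fixing the velocities}
\label{vel}

Adding the contributions found above, an eigenvector $\Psi$ of $G$ at energy $\lambda_\alpha$ satisfies
\begin{equation}
2\sin^2\theta_\alpha\,\|\Psi\|^2=\sum_{v\ \rm active}(\ell_v+4Qu_v)|\psi_v|^2+\sum_{v\ \rm frozen}(\ell_v-1)|y_v|^2. \label{norm}
\end{equation}
Here the integer $u_v$ counts the pairs of arms that contribute $|\psi_v|^2$. It satisfies $0\le u_v\le4$, does not depend on $\alpha$, and vanishes for the vertices $b$. Outside the controls we choose $\ell_v=20Q\omega_v-4Qu_v$, so that Eq.~\eqref{diag} applies.

Consider the controls of layer $m$ at $\pm{\bf K}$. Each frozen control $\beta$ has $|y_a|=|x_m|$ and $y_b=0$. The active control has $\psi_a=0$ and $|\psi_b|=|x_m|$. Hence Eq.~\eqref{norm} equals $\sum_m\mu_{\alpha m}|x_m|^2$, with
\begin{equation}
\mu_{\alpha m}=20QK_{\alpha m}+\Bigl[e_\alpha+\sum_{\beta\ne\alpha}(e_\beta-1)\Bigr]+Qt_{\alpha m}.
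\end{equation}
The bracket vanishes modulo each of the primes $q_1,\dots,q_r$, so it is a multiple of $Q$. Each $t_{\alpha m}$ affects only $\mu_{\alpha m}$. We can therefore make the $\mu_{\alpha m}$ equal to any sufficiently large multiples of $Q$, independently of one another.

For each $\alpha$, define positive rational numbers by $\rho_0=1$ and $\rho_{m-1}\rho_m=1/c_m^2$, with $c_m$ taken for spin $j_\alpha$. Choose $\mu_{\alpha m}=\mathcal N_\alpha\rho_m$, where the integer $\mathcal N_\alpha$ is large and divisible by $Q$ times all the denominators. By Eqs.~\eqref{falpha} and \eqref{proj}, the projected Hamiltonian is tridiagonal, with zero diagonal and
\begin{equation}
h_{m-1,m}=\frac{2\sin^2\theta_\alpha}{\sqrt{\mu_{\alpha,m-1}\,\mu_{\alpha m}}}\,\delta f=\frac{2\sin^2\theta_\alpha}{\mathcal N_\alpha}\,c_m\,\delta f .
\end{equation}
It is a multiple of $D_{j_\alpha}(\delta f)$. Thus $G$ has a spin-$j_\alpha$ regime at $\lambda_\alpha$ for every $\alpha$.

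\subsection{The subdivision mapping}
\label{map}

The graph $G$ is connected, periodic and planar, and its sites have at most three neighbors. Let $G_L$ be obtained by replacing every bond with a path of $L$ bonds, and by attaching $3-d$ dangling paths of $L-1$ sites to every site with $d<3$ neighbors. Appendix~\ref{draw} shows that, for a suitable even $L\ge4$, the graph $G_L$ is a depleted honeycomb lattice with a triangular period lattice. It remains to show that $G_L$ inherits the regimes of $G$.

At an energy $E=2\cos\vartheta$ with $\sin L\vartheta\neq0$, the amplitudes on the path from $u$ to $v$ are
\begin{equation}
\psi(s)=\frac{\psi_u\sin(L-s)\vartheta+\psi_v\sin s\vartheta}{\sin L\vartheta}.
\end{equation}
A dangling path corresponds to $\psi_v=0$. Eliminating all the paths leaves the reduced matrix
\begin{equation}
F({\bf k})=\frac{\sin\vartheta}{\sin L\vartheta}\bigl[H_G({\bf k})-P_L(E)\bigr],\qquad
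P_L(E)=3\cos L\vartheta-\cot\vartheta\,\sin L\vartheta. \label{sub}
\end{equation}
For $L=2$ we have $P_2=E^2-3$, which is the relation between the ECH and honeycomb spectra found in Ref.~\cite{ech}. Analogous relations are classical for equilateral networks \cite{below}.

As $E$ increases from $2\cos(3\pi/L)$ to $2\cos(2\pi/L)$, the function $P_L$ goes continuously from $-3$ to $3$. Let $E_\alpha$ be the first point at which it reaches $\lambda_\alpha$. Then $E_1<\dots<E_r$, and $\sin L\vartheta\ne0$ at each of these energies. By Eq.~\eqref{sub}, the multiplicity of $E_\alpha$ in $G_L$ equals that of $\lambda_\alpha$ in $G$ at every ${\bf k}$.

The interior of each path contributes $s_1(|\psi_u|^2+|\psi_v|^2)+2s_2{\rm Re}\,\bar\psi_u\psi_v$ to the squared norm, where $s_1$ and $s_2$ depend only on $L$ and $\vartheta$. Exactly three paths leave each site of $G$. On the eigenspace, the total squared norm is therefore
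\begin{equation}
(1+3s_1)\|\psi\|^2+s_2\,\psi^\dagger H_G\psi=(1+3s_1+\lambda_\alpha s_2)\|\psi\|^2 .
\end{equation}
By Eq.~\eqref{proj}, the projected Hamiltonian of $G_L$ is a nonzero real multiple of that of $G$. A negative sign is removed by a spin rotation through $\pi$ about the $z$ axis. This completes the proof of Result 2.

\section{Perturbations}

In the ECH lattice, charge density waves can destroy some of the relativistic species and preserve others \cite{ech}. The depleted honeycomb lattice allows this for any subset of the $r$ species.

Add an on-site potential $(-1)^mU$ at the vertex $b$ of each control $\alpha$, for $m=0,\dots,2j_\alpha$ and any $U\neq0$. This involves $2j_\alpha+1$ sites per unit cell. Through Eq.~\eqref{sub}, it acts in $G$ as a potential $(-1)^mV$ with $V=U\sin L\vartheta/\sin\vartheta$.

At $E_\beta$ with $\beta\ne\alpha$, the tail of $b$ forces $\psi_b=0$ whatever the potential. The eigenvectors and the projected Hamiltonian are unchanged, so regime $\beta$ survives exactly.

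At $E_\alpha$, the equations on the control give $\psi_b=-x_m$ and $\psi_a=(-1)^mVx_m$. The reduced matrix becomes $F_\alpha+V\Sigma$, with $\Sigma={\rm diag}[(-1)^m]$. Since $\Sigma$ anticommutes with $F_\alpha$, its square is $F_\alpha^2+V^2$, which is invertible for all ${\bf k}$. The energy $E_\alpha$ then lies in a gap. Such potentials can be applied to several species at once, since each acts only at its own energy $E_\alpha$.

\section{Conclusions}

We have shown that any finite sequence of Dirac-Weyl fermions can coexist in a two-dimensional lattice, and that Eq.~\eqref{nmin} gives the exact number of bands required. The ECH lattice is minimal among bipartite lattices with spins $1/2$ and $1$, while four bands suffice in general. We have also shown that every sequence is produced by vacancies alone in the honeycomb lattice, with isotropic cones, exact spin-$j$ velocity ratios and exactly flat bands.

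The two constructions are complementary. The first has the smallest possible unit cell but tuned amplitudes. The second has no continuous parameter, but its unit cell is very large, and it is an existence result within the nearest-neighbor model rather than an experimental proposal. We do not claim that the nodes survive generic perturbations. It remains open how few sites are needed when the hopping must be uniform.

\appendix

\section{Elimination of sites and the projected Hamiltonian}
\label{elim}

Fix an energy $E$ and a set $T$ of orbitals, called terminals. Suppose that for every ${\bf k}$ and every vector $x$ on $T$ there is a unique vector $\Psi({\bf k})x$ that equals $x$ on $T$ and satisfies $(H-E)\Psi x=0$ outside $T$. Equivalently, the block of $H-E$ outside $T$ is invertible, so $\Psi$ is smooth in ${\bf k}$. Let $F({\bf k})x$ be the residual $(H-E)\Psi x$ on $T$. Then the reduced matrix $F$ satisfies
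\begin{equation}
F=\Psi^\dagger(H-E)\Psi,\qquad \ker(H-E)=\Psi\ker F .
\end{equation}
In particular, the multiplicity of $E$ is the nullity of $F$.

Let the columns of $Z$ be a basis of $\ker F({\bf K})$, and let $M=Z^\dagger\Psi^\dagger\Psi Z$ at ${\bf K}$. The columns of $\Psi ZM^{-1/2}$ are an orthonormal basis of the eigenspace. Differentiate $F$ and use $(H-E)\Psi Z=0$ at ${\bf K}$. The terms containing $\nabla\Psi$ drop out of $Z^\dagger(\nabla F)Z$, and we obtain
\begin{equation}
h({\bf p})=M^{-1/2}Z^\dagger\,[{\bf p}\cdot\nabla F({\bf K})]\,ZM^{-1/2}. \label{proj}
\end{equation}
The same cancellation shows that $h$ does not depend on the positions assigned to the orbitals in the Bloch phases.

\section{Drawing $G_L$ on the honeycomb lattice}
\label{draw}

Add $3-d$ leaves to each site of $G$ with $d<3$ neighbors. Draw the resulting graph without crossings, periodically with respect to the triangular lattice $\Lambda$ of Sec.~\ref{net}. We may assume that
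\begin{enumerate}
\item every edge is a polygonal line whose segments are parallel to the three principal directions of $\Lambda$;
\item all vertices and corners have rational coordinates in a basis of $\Lambda$;
\item segments meet at $120^\circ$ at every vertex and corner.
\end{enumerate}
To arrange this, straighten the drawing in a small disk around each vertex, approximate the remaining arcs by disjoint paths on a fine triangular grid, and cut off the $60^\circ$ corners.

Next we make all edges equally long, measuring lengths in units of the lattice constant of $\Lambda$. Replacing a piece of length $2\epsilon$ of a segment by three sides of a regular hexagon of side $\epsilon$ adds the length $\epsilon$. For rational $\epsilon$ it preserves properties 1--3. Using many small and separated bumps, we can lengthen any segment by any rational factor in $[1,5/4]$ within an arbitrarily thin neighborhood of its interior. By repetition, any rational factor larger than $1$ can be reached. All edges can thus be given the same rational length.

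Now enlarge the drawing by a large integer factor. We choose it so that all vertices and corners lie on the unit triangular lattice, and so that disjoint segments are more than one unit apart. Every edge then consists of the same number $L/2\geq2$ of unit steps. Because all angles are $120^\circ$, two lattice points of the drawing are at unit distance only if they are joined by a step. For the same reason, the drawing does not contain all three corners of any elementary triangle.

Identify the triangular lattice with one sublattice of the honeycomb lattice. Keep the points of the drawing and, for each step, the unique site of the other sublattice that is adjacent to both of its ends. The third neighbor of this site completes an elementary triangle, so it is not kept. The nearest-neighbor bonds between kept sites are therefore exactly those of the drawn graph, with each edge replaced by $L$ bonds. Removing the added leaves themselves, but not the paths that lead to them, gives $G_L$. Its period lattice is a multiple of $\Lambda$, so the zeros of $f$ remain conformal in the physical momentum.

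\end{document}
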